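\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{constn}[thm]{Construction}

\newcommand{\tn}[1]{\textnormal{#1}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\BE}{\mathsf{E}}
\newcommand{\Alg}[1]{{#1}\tn{-Alg}}
\newcommand{\Algs}[1]{{#1}\tn{-Alg}_{\tn{s}}}
\newcommand{\PsAlg}[1]{\tn{Ps-}{#1}\tn{-Alg}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\ladj}{\dashv}
\DeclareMathOperator{\vrt}{vert}

\title{Rectification for categorical operads without $\Sigma$-freeness}
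\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An operad determines two 2-monads on families of categories. The algebras of Weber's polynomial 2-monad are equivariant up to coherent isomorphism, and those of the standard one are strictly equivariant. Weber proved that the two categories of algebras are Quillen equivalent when the operad is $\Sigma$-free. In this article we remove this hypothesis, and allow the operad to be enriched in categories. The same adjunction is always a Quillen equivalence after an explicit left Bousfield localisation, and a pseudo algebra can be made strictly equivariant exactly when stabilisers act trivially on it. For an operad that is not $\Sigma$-free, the homotopy category of strictly equivariant algebras is not equivalent, even abstractly, to that of the algebras of the polynomial 2-monad of any operad. As an application we classify the model categories of algebras of contractible categorical operads up to Quillen equivalence. There is one class for each prime number, and one more for the $\Sigma$-free operads.
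\end{abstract}

\section{Introduction}
\label{sec:intro}

Algebraic structure on a category is usually invariant under permutation of variables only up to isomorphism. Weber \cite{Weber} expressed this by associating to a coloured symmetric operad of sets $T$, with set of colours $I$, a polynomial 2-monad on $\Cat/I$, also called $T$. In an algebra for this 2-monad, the functors interpreting an operation $\alpha$ and its permutation $\alpha\rho$ are related by an isomorphism $\xi_{\alpha,\rho}$, called a \emph{symmetry}. The usual algebras of the operad in $\Cat$ are those whose symmetries are identities, and they are the strict algebras of a quotient 2-monad $T/\Sigma$. For the terminal operad $\Com$, the two kinds of strict algebra are permutative categories and commutative monoids in $\Cat$. The quotient map $q_T : T \to T/\Sigma$ induces an adjunction $C_T \ladj \overline{q}_T$ between $\Algs T$ and $\Algs{T/\Sigma}$. The concluding theorem of \cite{Weber} says that if $T$ is $\Sigma$-free, then this adjunction is a Quillen equivalence for the model structures of Lack \cite{Lack}.

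In this article we determine the homotopical meaning of this adjunction for all operads, and indeed for all $\Cat$-operads. Suppose that a permutation $\rho$ fixes both an operation $\alpha$ and a sequence of objects of an algebra $X$ to which $\alpha$ can be applied. The corresponding component of $\xi_{\alpha,\rho}$ is then an automorphism, which we call an \emph{isotropy automorphism} of $X$. By Theorem \ref{thm:main} these automorphisms account for the whole difference between the two homotopy theories.
\begin{itemize}
\item The Lack model structure on $\Algs T$ has a left Bousfield localisation whose fibrant objects are the algebras with trivial isotropy. For this model structure $C_T \ladj \overline{q}_T$ is a Quillen equivalence.
\item Up to equivalence, the derived functor of $C_T$ divides the underlying category of an algebra by the congruence which makes the isotropy automorphisms trivial.
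\item A pseudo $T$-algebra is equivalent to a strict $T/\Sigma$-algebra iff it has trivial isotropy.
\end{itemize}
When $T$ is $\Sigma$-free the localisation changes nothing, and Weber's theorem is recovered.

The localisation cannot be avoided by choosing another comparison functor, or another operad. By Theorem \ref{thm:converse}, if the homotopy category of $\Algs{T/\Sigma}$ is equivalent as an ordinary category to that of $\Algs S$, for some $\Cat$-operad $S$ with any set of colours, then $T$ is $\Sigma$-free.

In Section \ref{sec:contractible} we apply Theorem \ref{thm:main} to the single-coloured $\Cat$-operads all of whose categories of operations are equivalent to $1$. Among these are $\Com$ and the Barratt--Eccles operad. For such an operad the least arity $p$ in which the action fails to be free is a prime or $\infty$. Theorem \ref{thm:classification} says that $p$ is a complete invariant of $\Algs{T/\Sigma}$ up to Quillen equivalence, and that all values occur. It also identifies the algebras, up to equivalence, as the permutative categories in which the cyclic permutation of every $p$-th tensor power is the identity.

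Earlier rectification theorems concern the question of when a morphism of operads induces a Quillen equivalence. Berger and Moerdijk \cite{BM} give sufficient conditions involving $\Sigma$-cofibrancy. Pavlov and Scholbach \cite{PS} give a necessary and sufficient condition, symmetric flatness, in very general monoidal model categories. Our Theorem \ref{thm:general}(3), and the equivalence of (1) and (2) in Theorem \ref{thm:converse}, are statements of this kind, and we claim no novelty for them. Our subject is what happens when such conditions fail. The strictification theorems of Corner and Gurski \cite{CG} and of Guillou, May, Merling and Osorno \cite{GMMO} do not assume $\Sigma$-freeness, but they concern pseudo algebras whose actions are strictly equivariant from the outset. Corner and Gurski also show, in the single-coloured case, that the 2-monad $T/\Sigma$ is 2-cartesian iff $T$ is $\Sigma$-free. Theorem \ref{thm:converse} detects the same failure to preserve pullbacks, but from the homotopy category alone. For $T = \Com$ the third item in the list above is known: see Deligne \cite[\S 1.4]{Deligne} for Picard groupoids, and Kim \cite{Kim} for symmetric monoidal categories.

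The proof in \cite{Weber} starts from the fact that $q_T$ is an equivalence on free algebras, which is false without $\Sigma$-freeness. What remains true is that the components of $q_T$ are full and surjective on objects. We study such functors in Section \ref{sec:quotient-functors}. In Section \ref{sec:quotient-morphisms} we prove a localisation theorem for morphisms of 2-monads with such components, which makes no reference to operads. Morphisms of 2-monads which are full and \emph{bijective} on objects are the subject of Dost\'al's two-dimensional Birkhoff theorem \cite{Dostal}. For us the identification of objects is the main difficulty. We control it using the factorisation technique of Power \cite{Power}, and the algebras that are free at the level of objects, whose role in 2-monad theory was made clear by Bourke and Garner \cite{BG}.

\medskip
\emph{Notation, terminology and background}. Throughout, $I$ is a set. An object of $\Cat/I$ is viewed either as a category over $I$ or as a family $(X_i)_i$ of categories. Colimits, pullbacks and equivalences in $\Cat/I$ are as in $\Cat$. For a 2-monad $M$, we write $\Algs M$ for strict algebras and strict morphisms, $\Alg M$ for strict algebras and pseudo morphisms, and $\PsAlg M$ for pseudo algebras and pseudo morphisms. Morphisms of 2-monads are strict. For a finitary 2-monad $M$ on $\Cat/I$ we use the following results.
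\begin{itemize}
\item $\Algs M$ has a combinatorial model structure, the \emph{Lack model structure}, whose weak equivalences and fibrations are the morphisms whose underlying functors are equivalences and isofibrations respectively \cite[Section 4]{Lack}. All algebras are fibrant and free algebras are cofibrant. The cofibrant algebras are the flexible algebras of \cite{BKP}. Model-categorical terms refer to this structure unless we say otherwise.
\item Every weak equivalence is an equivalence in $\Alg M$ \cite{BKP,Lack}.
\item If $M$ preserves bijective-on-objects functors, then every pseudo algebra is equivalent in $\PsAlg M$ to a strict one \cite[Theorem 3.4]{Power}.
\end{itemize}

\section{Quotient functors}
\label{sec:quotient-functors}

Identifying objects of a category generally creates new composites. In this section we describe a class of identifications for which this does not happen, and in Lemma \ref{lem:pushout} we compute their pushouts.

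A \emph{congruence} on a category is an equivalence relation on each hom-set, compatible with composition. For a functor $f$ we denote by $\ker f$ the congruence consisting of the parallel pairs $(u,v)$ such that $fu = fv$. We denote by $\vrt f$ the set of arrows that $f$ sends to identities.

\begin{rem}\label{rem:congruences}
If $f : A \to B$ is an equivalence, then inverse image along $f$ is an order isomorphism from congruences on $B$ to congruences on $A$. So for any set $R$ of parallel pairs in $A$, the congruence generated by $R$ is the inverse image of the congruence generated by $fR$.
\end{rem}

\begin{defn}
A \emph{quotient functor} is a functor which is full and surjective on objects.
\end{defn}

If $f$ is a quotient functor and $fa = fa'$, then by fullness there is an arrow $a \to a'$ in $\vrt f$. We shall use this repeatedly.

\begin{lem}\label{lem:quotient}
Let $f : A \to B$ be a quotient functor.
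\begin{enumerate}
\item A functor $g : A \to Z$ factors through $f$ iff $\ker f \subseteq \ker g$ and $\vrt f \subseteq \vrt g$. The factorisation is then unique.
\item $f$ is the coequaliser of its kernel pair.
\item Precomposition with $f$ is a fully faithful functor $[B,Z] \to [A,Z]$ for all $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
(1): The conditions are clearly necessary, so suppose that they hold. If $fa = fa'$, then an arrow $a \to a'$ in $\vrt f$ shows that $ga = ga'$. Given $u : a \to b$ and $u' : a' \to b'$ with $fu = fu'$, choose $k : a \to a'$ and $k' : b \to b'$ in $\vrt f$. Then $(k'u,u'k) \in \ker f$, whence $gu = gu'$. Thus $g = g'f$ for a unique morphism of graphs $g'$. This is a functor, since objects and composable pairs lift along $f$.

(2): A functor which coequalises the kernel pair satisfies the conditions of (1), because $fk = f1_a$ for every $k : a \to a'$ in $\vrt f$.

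(3): For $\theta : gf \to hf$, naturality with respect to $\vrt f$ says that $\theta_a$ depends only on $fa$. The resulting family indexed by the objects of $B$ is natural, since $f$ is surjective on arrows.
\end{proof}

A subgroupoid $G$ of a category $A$ is \emph{wide} when it contains all the objects, and \emph{thin} when any two parallel arrows of $G$ are equal. The \emph{collapse} of a wide subgroupoid $G$ is the universal functor $A \to A/G$ which sends the arrows of $G$ to identities. The next lemma is a form of the classical description of orbit groupoids \cite{Armstrong,HT}.

\begin{lem}\label{lem:collapse}
The collapse $c : A \to A/G$ is a quotient functor, and $\ker c$ is generated by the pairs $(g,1)$ in which $g$ is an automorphism belonging to $G$. In particular, if $G$ is thin then $c$ is an equivalence.
\end{lem}
\begin{proof}
Let $A'$ be the quotient of $A$ by the congruence that these pairs generate. The image of $G$ in $A'$ is a thin wide subgroupoid, and $c$ is the composite of $A \to A'$ with its collapse. So we may assume that $G$ is thin. Choose an object in each component of $G$, and let $B$ be the full subcategory of $A$ on the chosen objects. Let $g_a$ be the unique arrow of $G$ from $a$ to a chosen object. Define $f : A \to B$ by sending $u : a \to b$ to $g_bug_a^{-1}$. Then $f$ is fully faithful and surjective on objects, and $\vrt f = G$. By Lemma \ref{lem:quotient}(1), $f$ is the collapse of $G$.
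\end{proof}

\begin{lem}\label{lem:pushout}
Let $f : A \to B$ be a quotient functor and $x : A \to X$ any functor. Let $l : X \to X'$ be the quotient by the congruence generated by $x(\ker f)$. Then $lx(\vrt f)$ consists of isomorphisms. If $G$ is the wide subgroupoid of $X'$ that they generate, then the pushout of $f$ along $x$ is the composite $X \to X' \to X'/G$, and so is a quotient functor.
\end{lem}
\begin{proof}
Given $k : a \to a'$ in $\vrt f$, choose $k' : a' \to a$ in $\vrt f$. Then $(k'k,1)$ and $(kk',1)$ are in $\ker f$, so $lxk'$ is inverse to $lxk$. Since $f$ is an epimorphism, its pushout along $x$ is the universal functor $h$ out of $X$ such that $hx$ factors through $f$. By Lemma \ref{lem:quotient}(1), this condition says that $h = h'l$ for a functor $h'$ which sends $G$ to identities. The last assertion follows from Lemma \ref{lem:collapse}.
\end{proof}

\section{Quotient morphisms of 2-monads}
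\label{sec:quotient-morphisms}

In this section we consider a morphism of 2-monads whose components are quotient functors. We factor the unit of the induced adjunction into a step which identifies parallel arrows, and a step which identifies objects. The second step is an equivalence for cofibrant algebras by Proposition \ref{prop:key}, and this leads to Theorem \ref{thm:general}.

\begin{defn}
A 2-monad on $\Cat/I$ is \emph{algebraic} when it preserves filtered colimits, reflexive coequalisers and bijective-on-objects functors. A \emph{quotient morphism} is a morphism of algebraic 2-monads whose components are quotient functors.
\end{defn}

An algebraic 2-monad $M$ has the following three properties. First, the forgetful functor $U : \Algs M \to \Cat/I$ creates the coequalisers of pairs which are reflexive in $\Cat/I$. Second, $M$ sends quotient functors to epimorphisms, by Lemma \ref{lem:quotient}(2). Third, the factorisation of a strict morphism as a bijective-on-objects functor followed by a fully faithful one lifts to $\Algs M$, by the orthogonality of these two classes.

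For the rest of this section we fix a quotient morphism $\phi : M \to N$. We write $\overline{\phi}$ for the restriction of algebras along $\phi$.

\begin{defn}
A strict or pseudo $M$-algebra $(X,x)$ is \emph{$\phi$-local} when $\ker \phi_X \subseteq \ker x$.
\end{defn}

Any algebra of the form $\overline{\phi}Y$ is $\phi$-local, since its action factors through $\phi_Y$.

\begin{lem}\label{lem:ff}
If the action of a strict $M$-algebra $(X,x)$ factors as $x = x'\phi_X$, then $(X,x')$ is a strict $N$-algebra. The 2-functors $\overline{\phi} : \Algs N \to \Algs M$ and $\overline{\phi} : \Alg N \to \Alg M$ are 2-fully faithful.
\end{lem}
\begin{proof}
The functor $\phi^2_X = \phi_{NX}M(\phi_X) : M^2X \to N^2X$ is an epimorphism, and in particular is surjective on objects. The unit laws for $x$ and $x'$ are the same equation. The associative law for $x$ is that for $x'$ precomposed with $\phi^2_X$. This proves the first statement.

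Let $(X,x')$ and $(Y,y')$ be strict $N$-algebras, and let $f : X \to Y$ be in $\Cat/I$. We have $y'\phi_YM(f) = y'N(f)\phi_X$. So by Lemma \ref{lem:quotient}, whiskering with $\phi_X$ is a bijection from 2-cells $y'N(f) \to fx'$ to 2-cells $y'\phi_YM(f) \to fx'\phi_X$, which preserves and reflects isomorphisms and identities. Under this bijection the unit axioms for a morphism of algebras coincide. The multiplication axiom for $M$ is that for $N$ whiskered with $\phi^2_X$, and the axiom for an $M$-algebra 2-cell is that for $N$ whiskered with $\phi_X$. Both functors are surjective on objects, so the corresponding axioms are equivalent.
\end{proof}

\begin{constn}\label{constn:LC}
Let $(X,x)$ be a strict $M$-algebra. Since $\phi_X : MX \to \overline{\phi}NX$ is a strict morphism, its kernel pair $p_1,p_2 : KX \to MX$ lives in $\Algs M$. Factor the diagonal in $\Algs M$ as
\[ MX \longrightarrow RX \longrightarrow KX \]
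with the first map bijective on objects and the second fully faithful. Thus $RX$ has the same objects as $MX$, and its arrows are the elements of $\ker \phi_X$. The strict morphisms $d_1 = xp_1$ and $d_2 = xp_2$ have a common section in $\Cat/I$, namely $\eta_X$ followed by the diagonal. So do their restrictions to $RX$. Hence the coequalisers
\[ RX \rightrightarrows X \xrightarrow{\ l_X\ } LX \qquad\qquad KX \rightrightarrows X \xrightarrow{\ r_X\ } CX \]
in $\Algs M$ are computed as in $\Cat/I$. There is a unique strict morphism $e_X : LX \to CX$ such that $r_X = e_Xl_X$, and $l$, $r$ and $e$ are natural in $X$.

As a functor, $l_X$ is the quotient by the congruence generated by $x(\ker\phi_X)$. Thus $X$ is $\phi$-local iff $l_X$ is invertible. By Lemma \ref{lem:quotient}(2), $r_X$ is the pushout in $\Cat/I$ of $\phi_X$ along $x$. So by Lemma \ref{lem:pushout}, $r_X$ is a quotient functor, and $e_X$ is the collapse of the wide subgroupoid $G_X$ of $LX$ generated by $l_Xx(\vrt\phi_X)$.
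\end{constn}

\begin{lem}\label{lem:unit}
$CX$ is the restriction of a strict $N$-algebra, and $r_X$ is the unit at $X$ of an adjunction $C \ladj \overline{\phi}$ between $\Algs M$ and $\Algs N$.
\end{lem}
\begin{proof}
Write $a$ and $c$ for the $M$-actions on $KX$ and $CX$, and let $y : NX \to CX$ be the functor with $y\phi_X = r_Xx$. For $k = 1,2$ we have
\[ yN(d_k)\phi_{KX} = y\phi_XM(d_k) = r_XxM(d_k) = r_Xd_ka, \]
which does not depend on $k$. Since $\phi_{KX}$ is an epimorphism, $yN(d_1) = yN(d_2)$. Since $N$ preserves reflexive coequalisers, $y = y'N(r_X)$ for some $y' : NCX \to CX$. Now
\[ y'\phi_{CX}M(r_X) = y\phi_X = r_Xx = cM(r_X) \]
and $M(r_X)$ is an epimorphism. So $c = y'\phi_{CX}$, and $(CX,y')$ is a strict $N$-algebra by Lemma \ref{lem:ff}.

If $(Z,z)$ is a strict $N$-algebra and $f : X \to \overline{\phi}Z$ is a strict morphism, then $fx = zN(f)\phi_X$, and so $fd_1 = fd_2$. Thus $f$ factors uniquely through $r_X$ in $\Algs M$. By Lemma \ref{lem:ff} the factor is a morphism of $N$-algebras.
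\end{proof}

\begin{lem}\label{lem:invariance}
\begin{enumerate}
\item If $f : X \to Y$ is a pseudo morphism whose underlying functor is faithful, and $Y$ is $\phi$-local, then so is $X$. In particular $\phi$-locality is invariant under equivalence in $\PsAlg M$.
\item $L$ preserves weak equivalences.
\end{enumerate}
\end{lem}
\begin{proof}
For any $f : X \to Y$ in $\Cat/I$, the functor $Mf$ carries $\ker\phi_X$ into $\ker\phi_Y$ by naturality. We denote the actions on $X$ and $Y$ by $x$ and $y$.

(1): A pair in $\ker\phi_X$ is identified by $yM(f)$. So it is identified by the isomorphic functor $fx$, and hence by $x$.

(2): Let $f$ be a weak equivalence. Since $M$ and $N$ are 2-functors, $Mf$ and $Nf$ are equivalences. Thus any pair in $\ker\phi_Y$ becomes, after composing with isomorphisms on both sides, the image under $Mf$ of a parallel pair in $MX$. That pair lies in $\ker\phi_X$ because $Nf$ is faithful. So $\ker l_Y$ is generated by $yM(f)(\ker\phi_X) = fx(\ker\phi_X)$. By Remark \ref{rem:congruences} its inverse image along $f$ is $\ker l_X$, which says that $Lf$ is faithful. It is full and essentially surjective because $f$ is.
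\end{proof}

\begin{prop}\label{prop:key}
If $X$ is cofibrant, then $e_X : LX \to CX$ is a weak equivalence.
\end{prop}
\begin{proof}
We first prove that $e_X$ is a weak equivalence whenever there is a strict morphism $b : MA \to X$ which is bijective on objects, where $A$ is a discrete object of $\Cat/I$. Write $l = l_X$, and consider the set of arrows
\[ H = lb(\vrt\phi_A) \]
of $LX$. Since $lb$ is bijective on objects, $H$ contains all the identities and is closed under composition. For the same reason, two parallel arrows of $H$ come from two parallel arrows of $\vrt\phi_A$, and these form a pair in $\ker\phi_A$. Now $b = xM(b\eta_A)$, and $M(b\eta_A)$ carries $\ker\phi_A$ into $\ker\phi_X$. So $lb$ identifies such pairs, and parallel arrows of $H$ are equal. Moreover if $\vrt\phi_A$ contains an arrow $s \to t$, then it contains an arrow $t \to s$. Therefore $H$ is a thin wide subgroupoid of $LX$.

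We claim that $G_X \subseteq H$. Let $k : s \to t$ be in $\vrt\phi_X$, and consider the naturality square
\[ \xymatrix{ M^2A \ar[r]^-{Mb} \ar[d]_-{\phi_{MA}} & MX \ar[d]^-{\phi_X} \\ NMA \ar[r]_-{Nb} & NX } \]
whose rows are bijective on objects. We have $s = Mb(s')$ and $t = Mb(t')$ for some $s'$ and $t'$. From $\phi_Xs = \phi_Xt$ it follows that $\phi_{MA}s' = \phi_{MA}t'$. Choose $k' : s' \to t'$ in $\vrt\phi_{MA}$. Then $(k,Mb(k')) \in \ker\phi_X$, and so
\[ lx(k) = lxM(b)(k') = lb\mu^M_A(k'). \]
Since $\phi_A\mu^M_A = \mu^N_AN(\phi_A)\phi_{MA}$, the arrow $\mu^M_A(k')$ is in $\vrt\phi_A$. Hence $lx(k) \in H$, which proves the claim. Thus $G_X$ is thin, and $e_X$ is an equivalence by Lemma \ref{lem:collapse}.

Now let $X$ be cofibrant, and let $A$ be its discrete subcategory of objects. Factor the induced morphism $MA \to X$ in $\Algs M$ as $MA \to X' \to X$, with the first map bijective on objects and the second fully faithful. The second map is surjective on objects, so it is a trivial fibration and has a section in $\Algs M$. Thus $e_X$ is a retract of $e_{X'}$, which is a weak equivalence by the first part.
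\end{proof}

\begin{cor}\label{cor:reflection}
For every strict $M$-algebra $X$, the algebra $LX$ is $\phi$-local, and $l_X$ is the reflection of $X$ into the full subcategory of $\Algs M$ consisting of the $\phi$-local algebras.
\end{cor}
\begin{proof}
Let $Q \to X$ be a cofibrant replacement. By Lemma \ref{lem:invariance}(2) and Proposition \ref{prop:key} we have weak equivalences $LX \leftarrow LQ \to CQ$. The algebra $CQ$ is $\phi$-local by Lemma \ref{lem:unit}, and so $LX$ is by Lemma \ref{lem:invariance}(1). If $Y$ is $\phi$-local then $l_Y$ is invertible. So by naturality any strict morphism $X \to Y$ factors through $l_X$, and it does so uniquely since $l_X$ is an epimorphism.
\end{proof}

The usual existence theorems for left Bousfield localisations assume left properness. Thanks to Lemma \ref{lem:invariance} and Corollary \ref{cor:reflection} we can do without it. The proof of the following lemma is given in Appendix \ref{sec:appendix}.

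\begin{lem}\label{lem:model-structure}
There is a combinatorial model structure on $\Algs M$ whose cofibrations are those of the Lack model structure, and whose weak equivalences are the morphisms $f$ such that $Lf$ is an equivalence in $\Cat/I$. Its weak equivalences include the Lack weak equivalences and the morphisms $l_X$. Its fibrations include the Lack fibrations between $\phi$-local algebras, and its fibrant objects are exactly the $\phi$-local algebras.
\end{lem}

We call this the \emph{$\phi$-local model structure}. Like the functor $L$, it depends on $\phi$ only through the congruences $\ker\phi_X$.

\begin{thm}\label{thm:general}
Let $\phi : M \to N$ be a quotient morphism of 2-monads on $\Cat/I$.
\begin{enumerate}
\item $C \ladj \overline{\phi}$ is a Quillen equivalence between the $\phi$-local model structure on $\Algs M$ and the Lack model structure on $\Algs N$.
\item $\overline{\phi} : \Alg N \to \PsAlg M$ is 2-fully faithful, and a pseudo $M$-algebra is equivalent to an object in its image iff it is $\phi$-local.
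\item $C \ladj \overline{\phi}$ is a Quillen equivalence between the two Lack model structures iff every $\phi_X$ is faithful.
\end{enumerate}
\end{thm}
\begin{proof}
(1): The two model structures on $\Algs M$ have the same trivial fibrations, so $\overline{\phi}$ preserves trivial fibrations. It sends fibrations to Lack fibrations between $\phi$-local algebras, and so it is right Quillen by Lemma \ref{lem:model-structure}. It reflects weak equivalences, because $Lf$ is isomorphic to $f$ for any morphism $f$ between $\phi$-local algebras. As every $N$-algebra is fibrant, by \cite[Corollary 1.3.16]{Hovey} it remains to see that the unit $r_X = e_Xl_X$ is a $\phi$-local weak equivalence for cofibrant $X$. This holds by Proposition \ref{prop:key} and Lemma \ref{lem:model-structure}.

(2): The first assertion is in Lemma \ref{lem:ff}, and $\phi$-locality is necessary by Lemma \ref{lem:invariance}(1). Conversely, a $\phi$-local pseudo algebra is equivalent to a strict algebra by Power's theorem, and so to a cofibrant strict algebra $Q$. This $Q$ is again $\phi$-local, so $l_Q$ is invertible. By Proposition \ref{prop:key}, $r_Q : Q \to \overline{\phi}CQ$ is a weak equivalence, and thus an equivalence in $\PsAlg M$.

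(3): If every $\phi_X$ is faithful then every algebra is $\phi$-local, the two model structures on $\Algs M$ coincide, and (1) applies. Conversely, the unit at the cofibrant algebra $MX$ is $\phi_X$ up to isomorphism, and for a Quillen equivalence this is a weak equivalence.
\end{proof}

\section{The Quillen equivalence for an arbitrary $\Cat$-operad}
\label{sec:operads}

In this section we recall the two 2-monads associated to a $\Cat$-operad, and identify the $q_T$-local algebras in elementary terms. This gives our main result, Theorem \ref{thm:main}.

Let $T$ be a $\Cat$-operad with set of colours $I$, that is, a symmetric multicategory enriched in $(\Cat,\times)$. By an \emph{operation} $\alpha : (i_j)_{1 \leq j \leq n} \to i$ we mean an object of the category $T((i_j)_j;i)$. As in \cite{Weber}, $\rho \in \Sigma_n$ acts on the right, with $\alpha\rho : (i_{\rho j})_j \to i$. We say that $T$ is \emph{$\Sigma$-free} when $\alpha\rho = \alpha$ implies $\rho = 1$. Operads of sets are the $\Cat$-operads with discrete homs.

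For $X \in \Cat/I$ consider the category
\[ T_nX = \coprod_{i_1,\dots,i_n,i} T((i_j)_j;i) \times \prod_{j=1}^n X_{i_j} \]
lying over $I$ by means of $i$. Its objects are \emph{labelled operations} $(\alpha,(z_j)_j)$. The group $\Sigma_n$ acts by $(\alpha,(z_j)_j)\rho = (\alpha\rho,(z_{\rho j})_j)$, and similarly on arrows. The standard 2-monad of $T$, whose strict algebras are the algebras of the operad in $\Cat$, is given by
\[ T/\Sigma(X) = \coprod_{n \geq 0} (T_nX)/\Sigma_n. \]

\begin{constn}\label{constn:T}
Let $\BE$ be the categorical Barratt--Eccles operad, in which $\BE(n)$ is the indiscrete category on the set $\Sigma_n$. We denote by $T$ the standard 2-monad of the $\Cat$-operad $T \times \BE$, and by $q_T : T \to T/\Sigma$ the morphism of 2-monads induced by the projection $T \times \BE \to T$. Thus
\[ TX = \coprod_{n \geq 0} (T_nX \times \BE(n))/\Sigma_n. \]
Each object of $TX$ has a unique representative whose $\BE(n)$-coordinate is the identity. So the objects of $TX$ are the labelled operations. An arrow $s \to t$ is a pair $(\rho,\gamma)$ with $\rho \in \Sigma_n$ and $\gamma : s \to t\rho$ in $T_nX$, and composition is given by
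\[ (\sigma,\delta)(\rho,\gamma) = (\sigma\rho,(\delta\rho)\gamma). \]
The multiplication composes operations and substitutes permutations. For an operad of sets this is the explicit description of the polynomial 2-monad given in \cite[Section 3]{Weber}, and $q_T$ is the morphism of \cite[Section 5]{Weber}.
\end{constn}

The arrows $(\rho,1) : t\rho \to t$ of $TX$ are called \emph{permutative}, and they form a wide subgroupoid. Their images under the action of a pseudo $T$-algebra are the components of its symmetries $\xi_{\alpha,\rho}$.

\begin{defn}\label{defn:isotropy}
An \emph{isotropy automorphism} of a strict or pseudo $T$-algebra $(X,x)$ is an arrow
\[ x(\rho,1) : x(\alpha,(z_j)_j) \longrightarrow x(\alpha,(z_j)_j) \]
where $\alpha\rho = \alpha$ and $z_{\rho j} = z_j$ for all $j$. We say that $X$ has \emph{trivial isotropy} when all of these are identities. We denote by $L_TX$ the quotient of the category $X$ by the least congruence which makes them all identities.
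\end{defn}

\begin{lem}\label{lem:qT}
$q_T$ is a quotient morphism, and $\ker q_{T,X}$ is generated by the pairs $(g,1)$ in which $g$ is a permutative automorphism of $TX$. A pseudo $T$-algebra is $q_T$-local iff it has trivial isotropy. For a strict $T$-algebra $X$, the algebra $LX$ of Construction \ref{constn:LC} has underlying category $L_TX$.
\end{lem}
\begin{proof}
Since $\Cat$ is cartesian closed, finite products commute with filtered colimits and with reflexive coequalisers. The functor sending a category to its set of objects preserves limits and colimits. So the formulas above show that $T$ and $T/\Sigma$ are algebraic.

Every arrow of $TX$ factors as $(\rho,\gamma) = (\rho,1)(1,\gamma)$, and we have $(1,\gamma)(\rho,1) = (\rho,1)(1,\gamma\rho)$. Hence a functor out of $TX$ which sends the permutative arrows to identities amounts to a $\Sigma_n$-invariant functor out of $T_nX$ for each $n$. That is, $q_{T,X}$ is the collapse of the groupoid of permutative arrows. The first sentence now follows from Lemma \ref{lem:collapse}, and the others follow from the first.
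\end{proof}

\begin{thm}\label{thm:main}
Let $T$ be any $\Cat$-operad, and let $C_T \ladj \overline{q}_T$ be the adjunction between $\Algs T$ and $\Algs{T/\Sigma}$ induced by $q_T$.
\begin{enumerate}
\item The Lack model structure on $\Algs T$ has a left Bousfield localisation whose weak equivalences are the $f$ such that $L_Tf$ is an equivalence, and whose fibrant objects are the algebras with trivial isotropy.
\item $C_T \ladj \overline{q}_T$ is a Quillen equivalence between this localisation and the Lack model structure on $\Algs{T/\Sigma}$.
\item For every strict $T$-algebra $X$ the unit $X \to C_TX$ is full and surjective on objects. If $X$ is flexible, then it induces an equivalence $L_TX \to C_TX$.
\item A pseudo $T$-algebra is equivalent to a strict $T/\Sigma$-algebra iff it has trivial isotropy. Thus $\overline{q}_T$ is a biequivalence from $\Alg{T/\Sigma}$ to the full sub-2-category of $\PsAlg T$ on these pseudo algebras.
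\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:qT} the results of Section \ref{sec:quotient-morphisms} apply to $\phi = q_T$. Then (1) is Lemma \ref{lem:model-structure}, (2) and (4) are parts (1) and (2) of Theorem \ref{thm:general}, and (3) follows from Construction \ref{constn:LC}, Lemma \ref{lem:unit} and Proposition \ref{prop:key}.
\end{proof}

\begin{rem}
For any strict $T$-algebra $X$ with cofibrant replacement $Q$, we have weak equivalences $C_TQ \leftarrow L_TQ \to L_TX$ by Lemma \ref{lem:invariance}(2). So $L_TX$ computes the derived functor of $C_T$ at $X$, with no need to resolve $X$.
\end{rem}

\begin{exam}\label{exam:free}
If $T$ is $\Sigma$-free, then every algebra has trivial isotropy, and the localisation is the Lack model structure itself. For operads of sets, Theorem \ref{thm:main}(2) is then the Quillen equivalence of \cite[Section 7]{Weber}.
\end{exam}

\begin{exam}
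Let $T = \Com$, so that pseudo algebras are symmetric monoidal categories. The stabiliser of a sequence $(z_j)_j$ is generated by transpositions of equal entries. So trivial isotropy means that the symmetry $z \otimes z \to z \otimes z$ is the identity for all $z$. Theorem \ref{thm:main}(4) then gives the known criterion for a symmetric monoidal category to be equivalent to a commutative monoid in $\Cat$ \cite{Deligne,Kim}.
\end{exam}

\section{$\Sigma$-freeness as a property of the homotopy category}
\label{sec:converse}

In this section we show that one can tell whether $T$ is $\Sigma$-free from the homotopy category of $\Algs{T/\Sigma}$, without knowing its forgetful functor or its enrichment. The relevant property is isolated in Definition \ref{defn:weakly-cartesian}, and the result is Theorem \ref{thm:converse}.

For an algebraic 2-monad $M$ on $\Cat/I$ we denote by $\Ho(M)$ the homotopy category of the Lack model structure on $\Algs M$. Cotensors with the free-living isomorphism are path objects. So for cofibrant $Q$, a morphism $Q \to X$ of $\Ho(M)$ is a strict morphism taken up to invertible algebra 2-cells. The free and forgetful functors induce an adjunction $F \ladj U$ between $\Ho(M)$ and the homotopy category of $\Cat/I$, in which morphisms are isomorphism classes of functors over $I$. Here $FY = MY$, and $U$ reflects isomorphisms.

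We call a morphism in a category \emph{extremal} when every monomorphism into its codomain through which it factors is invertible.

\begin{lem}\label{lem:retract}
Let $M$ and $M'$ be algebraic 2-monads on $\Cat/I$ and $\Cat/I'$, and let $\Phi : \Ho(M) \to \Ho(M')$ be an equivalence of categories. If $A \in \Cat/I$ is discrete, then $\Phi(FA)$ is a retract in $\Ho(M')$ of a free $M'$-algebra.
\end{lem}
\begin{proof}
First, every counit $\varepsilon : FUX \to X$ in $\Ho(M')$ is extremal. For suppose that $\varepsilon$ factors through a monomorphism $m$. Then $Um$ is a monomorphism since $U$ is a right adjoint, and is a split epimorphism since $U\varepsilon$ is one. So $Um$ is invertible, and hence so is $m$.

Second, every extremal morphism $g : Q \to FA$ of $\Ho(M)$ has a section. We may assume that $Q$ is cofibrant and that $g$ is a strict morphism. Factor $g$ in $\Algs M$ as a bijective-on-objects morphism followed by a fully faithful morphism $m$. Invertible algebra 2-cells lift along a fully faithful strict morphism, so $m$ is a monomorphism in $\Ho(M)$. It is therefore invertible there, and so $g$ is essentially surjective. Since $A$ is discrete, $\eta_A : A \to MA$ lifts through $g$ up to isomorphism. The transpose of such a lifting is a section of $g$ in $\Ho(M)$.

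Equivalences of categories preserve extremal morphisms, so the counit at $\Phi(FA)$ has a section.
\end{proof}

For a finite set $D$ and an object $P$ of a category with finite coproducts, we write $D \cdot P$ for the coproduct of $D$ copies of $P$. Recall that a \emph{weak pullback} is a commutative square which satisfies the existence part of the universal property of a pullback.

\begin{defn}\label{defn:weakly-cartesian}
The object $P$ is \emph{weakly cartesian} when for every finite set $D$ the square
\begin{equation}\label{eq:square}
\begin{gathered}
\xymatrix{ (D \times D) \cdot P \ar[r]^-{\pi_2} \ar[d]_-{\pi_1} & D \cdot P \ar[d]^-{\nabla} \\ D \cdot P \ar[r]_-{\nabla} & P }
\end{gathered}
\end{equation}
induced by the projections of $D \times D$ and by $D \to 1$ is a weak pullback.
\end{defn}

A retract of a weak pullback square is a weak pullback. So weakly cartesian objects are closed under retracts. They are also preserved by equivalences of categories. In $\Ho(M)$ we have $D \cdot FY = F(D \times Y)$, and for $P = FY$ the square (\ref{eq:square}) is obtained by applying $M$ to a square of projections in $\Cat/I$.

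\begin{lem}\label{lem:free-cartesian}
For any $\Cat$-operad $S$, every free algebra $FY$ is weakly cartesian in $\Ho(S)$.
\end{lem}
\begin{proof}
By Construction \ref{constn:T}, an object of $S(D \times Y)$ is an object $t$ of $SY$, of arity $n$ say, together with $(d_j)_j \in D^n$. An arrow $(\rho,\gamma) : s \to t$ of $SY$ has a unique lifting with codomain $(t,(d_j)_j)$, and its domain is $(s,(d_{\rho j})_j)$. Thus $\nabla$ is a discrete fibration, and in particular an isofibration. The same description for $D \times D$ shows that (\ref{eq:square}) is a pullback in $\Algs S$.

Let $Q$ be cofibrant, and let $f_1,f_2 : Q \to S(D \times Y)$ be strict morphisms such that $\nabla f_1$ and $\nabla f_2$ are homotopic. By lifting a left homotopy along the fibration $\nabla$, we can replace $f_1$ by a homotopic morphism such that $\nabla f_1 = \nabla f_2$. The pair then factors through the pullback.
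\end{proof}

\begin{lem}\label{lem:cartesian-free}
Let $T$ be a $\Cat$-operad with set of colours $I$, and let $1$ be the terminal object of $\Cat/I$. If $P = F1$ is weakly cartesian in $\Ho(T/\Sigma)$, then $T$ is $\Sigma$-free.
\end{lem}
\begin{proof}
Let $\alpha$ be an $n$-ary operation with $\alpha\rho = \alpha$, and put $D = \{1,\dots,n\}$. We write objects of $D \cdot P = T/\Sigma(D \times 1)$ as orbits $[\beta,(d_j)_j]$ with $d_j \in D$, and similarly for $D \times D$. The arity and the set of labels $\{d_j\}$ are constant on connected components, since they define $\Sigma_m$-invariant functors from each $T_m(D \times 1)$ to discrete categories.

Let $W$ be the pullback of $\nabla$ along itself in $\Algs{T/\Sigma}$, with projections $w_1$ and $w_2$. Let $c : (D \times D) \cdot P \to W$ be the strict morphism with $w_kc = \pi_k$. By hypothesis there is $s : W \to (D \times D) \cdot P$ in $\Ho(T/\Sigma)$ with $\pi_ks = w_k$. Then $\pi_ksc = \pi_k$ for $k = 1,2$.

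We claim that $sc = 1$. Since $(D \times D) \cdot P$ is free on a discrete object, it suffices to show that $sc$ fixes the isomorphism class of each generator $[1_i,(d,d')]$. The two projections of the image of this generator are isomorphic to $[1_i,d]$ and $[1_i,d']$. By the invariance of arities and labels, the image has the form $[\beta,(d,d')]$ with $\beta$ unary. No quotient is taken in arity $1$, so $\beta \cong 1_i$. This proves the claim.

It follows that $c$ is injective on isomorphism classes of objects. Now consider
\[ u = [\alpha,((j,j))_j] \qquad\qquad v = [\alpha,((j,\rho j))_j]. \]
Clearly $\pi_1u = \pi_1v$. Moreover $\pi_2v = [\alpha\rho,(\rho j)_j] = [\alpha,(j)_j] = \pi_2u$. So $cu = cv$, and hence $u \cong v$. Thus $u$ and $v$ have the same set of labels, which means that $\rho = 1$.
\end{proof}

\begin{thm}\label{thm:converse}
For a $\Cat$-operad $T$ the following conditions are equivalent.
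\begin{enumerate}
\item $T$ is $\Sigma$-free.
\item $C_T \ladj \overline{q}_T$ is a Quillen equivalence between the Lack model structures.
\item Every pseudo $T$-algebra is equivalent to a strict $T/\Sigma$-algebra.
\item There is a $\Cat$-operad $S$, with any set of colours, such that the categories $\Ho(T/\Sigma)$ and $\Ho(S)$ are equivalent.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(3): This follows from Theorem \ref{thm:main}(4).

(3)$\Rightarrow$(2): By Theorem \ref{thm:main}(4) every strict $T$-algebra has trivial isotropy. So the localisation in Theorem \ref{thm:main}(2) is the Lack model structure.

(2)$\Rightarrow$(4): Take $S = T$.

(4)$\Rightarrow$(1): By Lemma \ref{lem:retract}, the image of $F1$ in $\Ho(S)$ is a retract of a free algebra. By Lemma \ref{lem:free-cartesian} it is weakly cartesian. Hence so is $F1$, and Lemma \ref{lem:cartesian-free} applies.
\end{proof}

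\section{Contractible operads}
\label{sec:contractible}

We call a $\Cat$-operad $T$ \emph{contractible} when it has one colour, and its category $T(n)$ of $n$-ary operations is equivalent to $1$ for all $n \geq 0$. No condition is put on the actions of the symmetric groups. In this section we compute the localisation of Theorem \ref{thm:main} for these operads, and deduce the classification in Theorem \ref{thm:classification}.

\begin{defn}
For a contractible operad $T$, we denote by $p(T)$ the least $n$ such that some $n$-ary operation is fixed by a non-identity permutation. If $T$ is $\Sigma$-free we put $p(T) = \infty$.
\end{defn}

\begin{exam}\label{exam:all-primes}
Let $p$ be a prime or $\infty$. Let $O_p(n)$ be the set of ways of choosing a linear order on each subset of $\{1,\dots,n\}$ having fewer than $p$ elements. No compatibility between the choices is required. Permutations act by transport of structure. The composite of $\alpha$ with $(\beta_j)_j$ orders a set of fewer than $p$ inputs lexicographically: $\alpha$ orders the set of blocks that it meets, and $\beta_j$ orders its intersection with the $j$-th block. This composition is associative, unital and equivariant. Regarding each $O_p(n)$ as an indiscrete category, we obtain a contractible operad. For instance $O_2 = \Com$, and the operations of $O_3$ are the tournaments.

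For $n < p$ an $n$-ary operation includes a linear order on all of $\{1,\dots,n\}$, so $\Sigma_n$ acts freely. For finite $p$, the group generated by a $p$-cycle acts freely on the non-empty proper subsets of $\{1,\dots,p\}$. Ordering one subset in each orbit and transporting these orders gives a fixed operation. Thus $p(O_p) = p$.
\end{exam}

The device of substituting constants in the next proof is familiar from the theory of $N_\infty$ operads \cite{BH}. When $p = \infty$ we agree that there are no $p$-cycles.

\begin{lem}\label{lem:cycles}
Let $T$ be contractible and $p = p(T)$. Then $p$ is a prime or $\infty$. For any sequence $z = (z_j)_{1 \leq j \leq n}$, the following two sets generate the same subgroup of $\Sigma_n$: the permutations which fix $z$ and fix some operation of $T$; and the $p$-cycles which fix $z$.
\end{lem}
\begin{proof}
We may suppose that $p$ is finite. Let $\rho$ fix an operation $\alpha$, and suppose that $\rho$ has a cycle of length $m > 1$. Let $\ell$ be a prime dividing $m$. Then $\rho^{m/\ell}$ fixes $\alpha$ and has a cycle of length $\ell$. Substitute one and the same nullary operation into all the inputs of $\alpha$ outside this cycle. By equivariance, the resulting $\ell$-ary operation is fixed by an $\ell$-cycle. Hence $\ell \geq p$. In particular $m \geq p$, and $m$ is odd if $p > 2$.

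Apply this to a non-identity $\rho \in \Sigma_p$ which fixes an operation $\alpha$. We obtain $p \geq m \geq \ell \geq p$, so that $p$ is prime and $\rho$ is a $p$-cycle. For $n \geq p$, substituting $\alpha$ into the first input of an operation of arity $n-p+1$ gives an $n$-ary operation fixed by a $p$-cycle. All $p$-cycles in $\Sigma_n$ are conjugate, so each of them fixes an operation. Thus the second set in the statement is contained in the first.

Conversely let $\rho$ be in the first set, and consider a cycle of $\rho$ of length $m > 1$. The sequence $z$ is constant on the support of this cycle, so all the $p$-cycles supported there fix $z$. Since $m \geq p$, they generate the symmetric group on this support if $p = 2$, and the alternating group if $p$ is odd. In the latter case $m$ is odd. So in both cases this group contains the given cycle.
\end{proof}

The category $\Com(X)$ is the free permutative category on $X$, whose objects are finite sequences $z$ of objects of $X$. We denote by $\equiv_p$ the congruence on it generated by the pairs $((\rho,1),1_z)$ in which $\rho$ is a $p$-cycle fixing $z$. For contractible $T$, the morphism of operads $T \to \Com$ induces a morphism of 2-monads $\omega_T : T \to \Com$ which forgets the operation in a labelled operation. Its components are equivalences which are surjective on objects.

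\begin{lem}\label{lem:kernel}
If $T$ is contractible and $p = p(T)$, then $\ker q_{T,X}$ is the inverse image of $\equiv_p$ along $\omega_{T,X}$.
\end{lem}
\begin{proof}
The images under $\omega_{T,X}$ of the permutative automorphisms of $TX$ are the arrows $(\rho,1) : z \to z$ such that $\rho$ fixes $z$ and fixes some operation. So the result follows from Lemma \ref{lem:qT}, Lemma \ref{lem:cycles} and Remark \ref{rem:congruences}.
\end{proof}

Write $V_T = T/\Sigma(1)$ for the free $T/\Sigma$-algebra on one object. By Lemma \ref{lem:kernel} its underlying category is a groupoid with one component for each $n \in \mathbb{N}$. The automorphism group of an object in the $n$-th component is
\begin{equation}\label{eq:groups}
\Sigma_n/\langle p\tn{-cycles}\rangle \ \cong \
\begin{cases} \Sigma_n & \tn{if } n < p, \\ \mathbb{Z}/2 & \tn{if } n \geq p > 2, \\ 1 & \tn{if } n \geq p = 2. \end{cases}
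\end{equation}

\begin{lem}\label{lem:generator}
If $T$ and $T'$ are contractible, then for every equivalence $\Phi : \Ho(T/\Sigma) \to \Ho(T'/\Sigma)$ one has $\Phi V_T \cong V_{T'}$.
\end{lem}
\begin{proof}
The connected components functor $\pi_0$ preserves finite products and colimits. So it induces a functor from $\Ho(T/\Sigma)$ to commutative monoids, which sends $FY$ to the free commutative monoid on $\pi_0Y$. The endomorphisms of $V_T$ in $\Ho(T/\Sigma)$ correspond to the isomorphism classes of objects of $V_T$. Thus $\pi_0$ identifies $\tn{End}(V_T)$ with the multiplicative monoid $\mathbb{N}$. The same holds for $T'$.

Put $X = \Phi V_T$, so that $\tn{End}(X) \cong (\mathbb{N},\times)$. By Lemma \ref{lem:retract} there are $s : X \to FY$ and $t : FY \to X$ in $\Ho(T'/\Sigma)$ with $ts = 1$. Let $\Lambda$ be the image of $\pi_0s$, which is also the image of the idempotent $e = \pi_0(st)$. If $\Lambda = 0$, then $Us$ factors through $T'(0) \simeq 1$. Then $UX \simeq 1$ and $X$ is terminal, which is impossible as $\tn{End}(X)$ is infinite.

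So we can choose a non-zero element $m = \sum_{c \in \pi_0Y} m_cc$ of $\Lambda$ whose length $|m| = \sum_c m_c$ is least. We have $m = e(m) = \sum_c m_ce(c)$, so there is $c$ with $m_c \neq 0$ and $e(c) \neq 0$. Since $e(c) \in \Lambda$, we get $|m| \geq m_c|e(c)| \geq m_c|m|$. Hence $m_c = 1$.

Let $g : FY \to V_{T'}$ be the transpose of the functor which is constant at the generator on the component $c$, and constant at a nullary operation on the other components. Let $h : V_{T'} \to X$ send the generator to an object whose component is mapped to $m$ by $\pi_0s$. Then $\pi_0(gsh)$ is multiplication by $m_c = 1$, so $gsh = 1$. Thus $hgs$ is an idempotent of $X$, and $\tn{End}(V_{T'}) \cong hgs\,\tn{End}(X)\,hgs$. The only idempotents of $(\mathbb{N},\times)$ are $0$ and $1$, and $\tn{End}(V_{T'})$ has more than one element. So $hgs = 1$.
\end{proof}

\begin{defn}
For a prime $p$, a permutative category is \emph{$p$-symmetric} when for every object $z$, the automorphism of $z^{\otimes p}$ which cyclically permutes the factors is the identity. Every permutative category is deemed to be $\infty$-symmetric.
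\end{defn}

For $p = 3$ this is Voevodsky's cyclic permutation condition \cite{Voevodsky}, imposed on all objects.

\begin{thm}\label{thm:classification}
Let $T$ and $T'$ be contractible operads.
\begin{enumerate}
\item $\Alg{T/\Sigma}$ is biequivalent to the 2-category of $p(T)$-symmetric permutative categories, strong symmetric monoidal functors and monoidal natural transformations.
\item The Lack model structures on $\Algs{T/\Sigma}$ and $\Algs{T'/\Sigma}$ are connected by a zigzag of Quillen equivalences iff $p(T) = p(T')$.
\item The values taken by $p(T)$ are exactly the primes and $\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $p = p(T)$.

(1): The morphism $\omega_T$ is a quotient morphism with faithful components. So by Theorem \ref{thm:general}(2), $\overline{\omega}_T : \Alg{\Com} \to \PsAlg T$ is a biequivalence. Let $(X,x)$ be a permutative category. By Lemma \ref{lem:kernel}, $\overline{\omega}_TX$ has trivial isotropy iff $\ker x$ contains $\equiv_p$. A $p$-cycle fixing a sequence is conjugate in $\Com(X)$ to the cyclic permutation of the first $p$ entries of a sequence in which these entries are equal. So this condition says that $X$ is $p$-symmetric. As trivial isotropy is invariant under equivalence, the result follows from Theorem \ref{thm:main}(4).

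(2): Suppose that $p(T') = p$, and let $R = T \times T'$ be the product operad. The composite morphisms of 2-monads
\[ R \longrightarrow T \xrightarrow{\ q_T\ } T/\Sigma \qquad\qquad R \longrightarrow T' \xrightarrow{\ q_{T'}\ } T'/\Sigma \]
are quotient morphisms. By Lemma \ref{lem:kernel} their components at any $X$ have the same kernel, namely the inverse image of $\equiv_p$ along $\omega_{R,X}$. So they determine the same local model structure on $\Algs R$. By Theorem \ref{thm:general}(1), this is Quillen equivalent to both $\Algs{T/\Sigma}$ and $\Algs{T'/\Sigma}$.

For the converse, recall that a Quillen adjunction with derived functors $\mathbf{L} \ladj \mathbf{R}$ induces weak equivalences $\tn{Map}(\mathbf{L}A,B) \simeq \tn{Map}(A,\mathbf{R}B)$ of derived mapping spaces \cite[Theorem 5.6.2]{Hovey}. So a zigzag of Quillen equivalences induces an equivalence of homotopy categories which preserves mapping spaces. By Lemma \ref{lem:generator} we then have $\tn{Map}(V_T,V_T) \simeq \tn{Map}(V_{T'},V_{T'})$.

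The functor sending a simplicial set to the free $T/\Sigma$-algebra on its fundamental groupoid is left Quillen, and sends the point to $V_T$. Its right adjoint sends an algebra to the nerve of its maximal subgroupoid. Hence $\tn{Map}(V_T,V_T)$ is weakly equivalent to the nerve of $V_T$. By (\ref{eq:groups}), the supremum of the orders of its fundamental groups is $(p-1)!$ when $p$ is finite, and is infinite otherwise. This determines $p$, and so $p(T') = p$.

(3): This follows from Lemma \ref{lem:cycles} and Example \ref{exam:all-primes}.
\end{proof}

In particular, the algebras of a contractible operad are Quillen equivalent to commutative monoids in $\Cat$ iff the operad has a strictly commutative binary operation. They are Quillen equivalent to permutative categories iff the operad is $\Sigma$-free.

\appendix
\section{Proof of Lemma \ref{lem:model-structure}}
\label{sec:appendix}

In this appendix we construct the $\phi$-local model structure by means of Smith's theorem \cite[Theorem 1.7 and Proposition 1.15]{Beke}, which we now recall. Let $\mathcal{K}$ be a locally presentable category, $J$ a set of morphisms and $\mathcal{W}$ a class of morphisms. Write $\tn{inj}(J)$ for the class of morphisms with the right lifting property with respect to $J$, and $\tn{cof}(J)$ for those with the left lifting property with respect to $\tn{inj}(J)$. Suppose that
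\begin{enumerate}
\item[(a)] $\mathcal{W}$ is closed under retracts and has the 2 out of 3 property;
\item[(b)] $\mathcal{W}$ is an accessible and accessibly embedded full subcategory of the arrow category;
\item[(c)] $\tn{inj}(J) \subseteq \mathcal{W}$;
\item[(d)] $\tn{cof}(J) \cap \mathcal{W}$ is closed under pushouts and transfinite composites.
\end{enumerate}
Then $\mathcal{K}$ has a combinatorial model structure with cofibrations $\tn{cof}(J)$ and weak equivalences $\mathcal{W}$.

\begin{proof}[Proof of Lemma \ref{lem:model-structure}]
Take $\mathcal{K} = \Algs M$, let $J$ be a set of generating cofibrations for the Lack model structure, and let $\mathcal{W}$ consist of the $f$ such that $Lf$ is a Lack weak equivalence. Condition (a) is clear. By Lemma \ref{lem:invariance}(2), $\mathcal{W}$ contains the Lack weak equivalences, which gives (c). It contains each $l_X$, since $L(l_X)$ is invertible by Corollary \ref{cor:reflection}.

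For (b), note that the sets of objects and of arrows of $RX$ are finite limits of the sets of objects and arrows of $MX$ and $NX$. So $R$ preserves filtered colimits. As $LX$ is a coequaliser of $RX \rightrightarrows X$, the endofunctor $L$ also preserves them. The weak equivalences of a combinatorial model category form an accessible and accessibly embedded subcategory of the arrow category \cite[Corollary A.2.6.6]{Lurie}. Such subcategories are stable under inverse image along accessible functors \cite[Remark 2.50]{AR}. This proves (b).

Call a Lack fibration between $\phi$-local algebras a \emph{test fibration}. We claim that a cofibration $f : A \to B$ is in $\mathcal{W}$ iff it has the left lifting property with respect to all test fibrations. By Corollary \ref{cor:reflection}, $f$ has this property with respect to a given test fibration iff $Lf$ does. Factor $Lf$ as
\[ LA \xrightarrow{\ j\ } Z \xrightarrow{\ g\ } LB \]
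with $j$ a trivial cofibration and $g$ a fibration in the Lack model structure. By Lemma \ref{lem:invariance}(1) the algebra $Z$ is $\phi$-local, so $g$ is a test fibration. Under either of the two conditions of the claim, $f$ has the left lifting property with respect to $g$. Under the second this is immediate, and under the first it holds because $g$ is then a trivial fibration. So in either case $Lf$ has the left lifting property with respect to $g$, and is therefore a retract of $j$. Hence $Lf$ is a Lack trivial cofibration, and this implies both conditions. The claim is proved, and (d) follows from it.

Smith's theorem now gives the model structure. By the claim, test fibrations are fibrations in it. The terminal algebra is $\phi$-local, so every $\phi$-local algebra is fibrant. Conversely let $Y$ be fibrant, and factor $l_Y$ as a cofibration $i : Y \to Z$ followed by a trivial fibration $Z \to LY$. Then $Z$ is $\phi$-local and $i \in \mathcal{W}$. Since $Y$ is fibrant, $i$ has a retraction and so is faithful. Thus $Y$ is $\phi$-local by Lemma \ref{lem:invariance}(1).
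\end{proof}

\end{document}
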